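# An elementary proof that a general pair of rational maps has boundedly many common preperiodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauthier, extending work of DeMarco and Mavraki, proved that a general pair of rational maps of degrees $d_1,d_2\ge2$ has a uniformly bounded number of common preperiodic points. We give a short proof that uses only naive heights, linear algebra and the implicit function theorem.

## 1. Introduction

Let $\mathrm{Rat}_d$ be the variety of rational maps of degree $d$. Let $\mathrm{Preper}(f)\subset\mathbb P^1(\mathbb C)$ be the set of points with finite forward orbit under $f$.

**Theorem 1** (Gauthier [G]). *For all $d_1,d_2\ge2$ there are a dense Zariski open set $V\subset \mathrm{Rat}_{d_1}\times\mathrm{Rat}_{d_2}$ and an integer $N$ such that*
$$\#\big(\mathrm{Preper}(f)\cap\mathrm{Preper}(g)\big)\le N\qquad\text{for all }(f,g)\in V(\mathbb C).$$

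**Previous results.** DeMarco, Krieger and Ye [DKY] conjectured a uniform bound for all pairs of a given degree with $\mathrm{Preper}(f)\neq\mathrm{Preper}(g)$. They proved it for the maps $x^2+c$.

DeMarco and Mavraki [DM1], building on Mavraki and Schmidt [MS], proved Theorem 1 for $d_1=d_2$. Their proof and Gauthier's both use Yuan and Zhang's equidistribution theorem on quasi-projective varieties [YZ], bifurcation currents, and the Levin–Przytycki theorem on maps with the same maximal entropy measure [LP].

In 2026 the conjecture was proved for polynomials by Gong and Yap [GY]. It was then proved in general by Ji and Yap [JY] and by DeMarco and Mavraki [DM2], who also allow different degrees. The last two papers rest on a new non-archimedean rigidity theorem. It is combined with ultrafilter degenerations and arithmetic intersection theory in [JY], and with the theory of [YZ] in [DM2].

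**What is new.** Our contribution is an elementary and self-contained proof of Theorem 1, which treats all pairs of degrees at once. It uses no adelic line bundles, equidistribution, potential theory, Berkovich spaces or rigidity theorems. Like the proofs in [DM1] and [G], it does not identify $V$, so it does not recover the stronger results of [JY] and [DM2].

**The idea.** Consider the space of pairs $(f,g)$ with several marked points, and let $r$ be its dimension. Near one explicit pair, we find $\gg D^r$ simple solutions of a system of $r$ periodicity equations of degree at most $D$. At all these solutions, one marked point lies in an attracting basin of $g$.

Suppose that the configurations of common preperiodic points were Zariski dense. A dimension count then bounds their height on a Zariski open set. Siegel's lemma next gives an integer polynomial with small coefficients. The attracting basin forces this polynomial to have too many large roots.

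**Sources of ideas.** The reduction to marked points (§2) and the use of rigid configurations of repelling points (§4) follow [MS, DM1]. Proposition 3(a) is a height inequality of the kind introduced by Habegger [H]. Proposition 3(b) is a weak form of Zhang's inequality [Z], proved with Siegel's lemma in the style of [BV]. The comparison of difference quotients with Birkhoff sums in Lemma 5 comes from the study of Weierstrass-type functions; see [LS]. Our use of an attracting basin resembles the use of Green functions of polynomial maps in [GT, §1.5].

**Tools.** Besides basic algebraic geometry and analysis, we use three classical facts. Here $\|Q\|$ denotes the Euclidean norm of the coefficient vector of a polynomial $Q$.

* *Bézout.* The number of isolated solutions of $r$ polynomial equations in $\mathbb C^r$ is at most the product of their degrees.
* *Minkowski.* A Euclidean lattice of rank $k$ has a nonzero vector of length at most $\sqrt k\,(\text{covolume})^{1/k}$.
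* *Landau.* The roots $\theta$ of a nonzero $Q\in\mathbb Z[Y]$, counted with multiplicity, satisfy $\prod\max(1,|\theta|)\le\|Q\|$.

We write $h$ for the absolute logarithmic Weil height. For a tuple $y$ of algebraic numbers, we put $h(y)=\sum_j h(y_j)$. Suppose that $A_0,\dots,A_k$ are integer polynomials of degree at most $e$ in each variable, and that the absolute values of the coefficients of each sum to at most $\Lambda$. If they do not all vanish at $y$, the triangle inequality at each place gives
$$h\big([A_0(y):\dots:A_k(y)]\big)\le e\,h(y)+\log\Lambda. \tag{1}$$

## 2. Reduction to marked points

Put $d=d_1$ and consider the pairs
$$f_t(x)=\frac{x^d+a_1x^{d-1}+\dots+a_{d-1}x}{1+b_1x+\dots+b_{d-1}x^{d-1}},\qquad g_t(x)=\frac{a'_0+a'_1x+\dots+a'_{d_2}x^{d_2}}{1+b'_1x+\dots+b'_{d_2}x^{d_2}}.$$
Here $t\in\mathbb A^s$ is the list of coefficients, and $s=2d_1+2d_2-1$. Let $T\subset\mathbb A^s$ be the open set where the degrees are exactly $d_1$ and $d_2$.

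A map of degree $d$ with two distinct fixed points is conjugate to some $f_t$: move these points to $0$ and $\infty$, and rescale. The maps $g_t$ fill a dense open subset of $\mathrm{Rat}_{d_2}$. So simultaneous conjugation defines a dominant morphism $\mathrm{PGL}_2\times T\to\mathrm{Rat}_{d_1}\times\mathrm{Rat}_{d_2}$.

Put $r=2s+1$. Let $\Sigma\subset\overline{\mathbb Q}^{\,r}$ be the set of points $z=(t,x_0,\dots,x_s)$ such that $t\in T$ and every $x_i$ is preperiodic for both $f_t$ and $g_t$. We will prove the following; compare [DM1, DM2].

**Theorem 2.** *The set $\Sigma$ is not Zariski dense in $\mathbb A^r$.*

*Proof that Theorem 2 implies Theorem 1.* Let $H\ne0$ be a polynomial vanishing on $\Sigma$. Fixing preperiodicity relations for the $x_i$ defines a subvariety of $T\times\mathbb A^{s+1}$ over $\mathbb Q$. Its algebraic points lie in $\Sigma$ and are Zariski dense in it. Hence $H$ also vanishes at every *complex* tuple of common preperiodic points.

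Let $T'\subset T$ be the dense open set where $H(t,\cdot)\not\equiv0$. For $t\in T'(\mathbb C)$, let $E$ be the set of common preperiodic points in $\mathbb C$. The nonzero polynomial $H(t,\cdot)$ vanishes on $E^{s+1}$, so $\#E\le\deg H$. To allow for the point $\infty$, take $N=\deg H+1$.

This bound is invariant under conjugation. The image of $\mathrm{PGL}_2\times T'$ is dense and constructible, so it contains a dense open set $V$. ∎

We will need the standard bound
$$h(x)\le C_0\,(h(t)+1)\qquad\text{for } t\in T(\overline{\mathbb Q}),\quad x\in\mathrm{Preper}(f_t)\cup\mathrm{Preper}(g_t), \tag{2}$$
where $C_0$ depends only on the degrees.

To prove it, write $f_t=[F_0:F_1]$. The resultant satisfies identities $A_iF_0+B_iF_1=\mathrm{Res}(F_0,F_1)X_i^{2d-1}$ for $i=0,1$, where $A_i,B_i\in\mathbb Z[t][X_0,X_1]$ are forms of degree $d-1$. Estimate these identities at each place and sum. The resultant disappears by the product formula, leaving
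$$h(f_t(x))\ge d\,h(x)-C_0(h(t)+1).$$
Applying this to a point of maximal height in a finite orbit gives (2). The same argument applies to $g_t$.

## 3. Two height inequalities

The *degree* of a rational function is the larger of the total degrees of its numerator and denominator, in lowest terms. A *simple zero* of $y_1,\dots,y_r\in\mathbb Q(z_1,\dots,z_r)$ is a point of $\mathbb C^r$ at which all the $y_j$ are regular and vanish, and their Jacobian matrix is invertible.

**Proposition 3.** *Let $c>0$ and $D\ge1$. Let $y_1,\dots,y_r\in\mathbb Q(z_1,\dots,z_r)$ have degree at most $D$, and let $Z$ be a set of at least $cD^r$ simple zeros.*

*(a) Let $M$ be an integer with $2\le M<cD/r$. Then, for all algebraic points $z$ of some dense Zariski open set,*
$$(M-1)\,h(z_i)\le \sum_{j=1}^r h(y_j(z))+O(1)\qquad(1\le i\le r).$$
*The term $O(1)$ may depend on $M$ and the functions $y_j$, but not on $z$.*

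*(b) Let $y_0\in\mathbb Q(z_1,\dots,z_r)$ have degree at most $D$ and be regular on $Z$. Suppose that the algebraic points $z$ with $\sum_{j=0}^rh(y_j(z))\le B$ are Zariski dense. Then*
$$\min_{p\in Z}\log|y_0(p)|\le C\,(B+1),$$
*where $C$ depends only on $r$ and $c$.*

*Proof.* In case (a), put $y_0=z_i$ and $D_0=1$. In case (b), put $D_0=D$.

The Jacobian of $y_1,\dots,y_r$ is not identically zero. So the map $y=(y_0,\dots,y_r)$ dominates a hypersurface $\{P=0\}$, where $P\in\mathbb Q[Y_0,\dots,Y_r]$ is absolutely irreducible. Let $\kappa$ be the number of points in a general fibre of $y$, and put $e_j=\deg_{Y_j}P$.

If $e_j>0$, a general fibre of the map $(y_k)_{k\ne j}$ has $\kappa e_j$ points. Bézout's theorem bounds this number from above. For $j=0$ it is at least $\#Z$, by the inverse function theorem. Thus
$$cD^r\le\kappa e_0\le D^r,\qquad \kappa e_j\le D_0D^{r-1}\quad(1\le j\le r). \tag{3}$$

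**(a)** Put $e=e_0$. By (3), $e_j/e\le 1/(cD)<1$ for $j\ge1$. Let $W_k\subset\mathbb Q(z_1,\dots,z_r)$ be the $\mathbb Q$-span of the monomials
$$y_0^{\nu_0}\cdots y_r^{\nu_r},\qquad 0\le\nu_0<ke,\quad 0\le\nu_1,\dots,\nu_r<e.$$
No nonzero multiple of $P$ has degree less than $e$ in $Y_0$. Therefore $\dim W_1=e^{r+1}$.

The polynomials $Y^\nu P$, with $\nu_0<Me$ and $\nu_j<e-e_j$ for $j\geq1$, are independent linear relations among the generators of $W_{M+1}$. Hence
$$\dim W_{M+1}\le(M+1)e^{r+1}-Me\prod_{j=1}^r(e-e_j)\le\Big(1+\frac{Mr}{cD}\Big)e^{r+1}<2\dim W_1 .$$

So the subspaces $W_1$ and $y_0^{Me}W_1$ of $W_{M+1}$ have nonzero intersection. This means that $y_0^{Me}=A_0(y)/A_1(y)$, where $A_0,A_1$ are integer polynomials of degree less than $e$ in each variable and $A_1(y)\not\equiv0$. Wherever $y$ is regular and $A_1(y)\ne0$, inequality (1) gives
$$Me\,h(z_i)\le e\Big(h(z_i)+\sum_{j=1}^rh(y_j(z))\Big)+O(1).$$
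This proves (a).

**(b)** Put $\delta=\max_{0\le j\le r}e_j$. By (3), $\#Z\ge c\kappa\delta$.

*A small multiple of $P$.* Identify the polynomials of degree less than $2\delta$ in each of $Y_0,\dots,Y_r$ with $\mathbb Q^\ell$, where $\ell=(2\delta)^{r+1}$. The multiples of $P$ form a subspace $U$ of dimension $k\ge\delta^{r+1}$.

By hypothesis, the points of height at most $B$ are Zariski dense in $\{P=0\}$. So $U\otimes\overline{\mathbb Q}$ is the kernel of evaluation at some $\ell-k$ such points. By (1), the vector of maximal minors of this evaluation matrix has projective height at most $2\delta\ell B+\ell\log\ell$.

Up to order and signs, that vector is proportional to the vector of maximal minors of a basis of the kernel. Choose a basis of the lattice $U\cap\mathbb Z^\ell$. Its maximal minors are integers with no common factor, so each has absolute value at most $\ell^\ell\exp(2\delta\ell B)$. There are at most $2^\ell$ of them, and the sum of their squares is the square of the covolume. The covolume is therefore at most $(2\ell)^\ell\exp(2\delta\ell B)$.

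Since $\ell/k\le2^{r+1}$, Minkowski's theorem gives a nonzero multiple $Q\in\mathbb Z[Y_0,\dots,Y_r]$ of $P$ with
$$\log\|Q\|\le\tfrac12\log\ell+2^{r+1}\big(2\delta B+\log(2\ell)\big)\le C_r\,\delta\,(B+1). \tag{4}$$

*Its roots.* Each $p\in Z$ determines a local inverse of $(y_1,\dots,y_r)$ that sends $0$ to $p$. Composing it with $y_0$ gives a convergent power series $\eta_p\in\mathbb C[[Y_1,\dots,Y_r]]$ such that
$$\eta_p(0)=y_0(p),\qquad Q(\eta_p,Y_1,\dots,Y_r)=0.$$
The graph of $\eta_p$ is Zariski dense in $\{P=0\}$, and a general fibre of $y$ has $\kappa$ points. So at most $\kappa$ points $p$ give the same series. Hence there is a subset $Z'\subset Z$ with $\#Z'\ge c\delta$ whose series are distinct, and
$$Q=R\prod_{p\in Z'}(Y_0-\eta_p),\qquad 0\ne R\in\mathbb C[[Y_1,\dots,Y_r]][Y_0].$$

Choose a monomial in $Y_1,\dots,Y_r$ of least total degree among those occurring in $R$. Its coefficient in $Q$ is a nonzero polynomial $Q_*\in\mathbb Z[Y_0]$ divisible by $\prod_{p\in Z'}(Y_0-y_0(p))$. By Landau's inequality,
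$$c\delta\,\min_{p\in Z}\log\max(1,|y_0(p)|)\le\log\|Q_*\|\le\log\|Q\|.$$
Together with (4), this proves (b). ∎

## 4. Many simple zeros

### 4.1. The base pair

Let $\mathbb S$ be the unit circle, and take $f_0(x)=x^d$. We construct a map $g_0$ that has both a repelling Cantor set and an attracting fixed point on $\mathbb S$.

For $0<\rho<1$, put
$$G(x)=\sigma(x)^{d_2},\qquad\sigma(x)=\frac{x+\rho}{1+\rho x},\qquad I=\{x\in\mathbb S:\operatorname{Re}x\le0\}.$$
The set $\{u:u^{d_2}\in I\}$ consists of $d_2$ disjoint closed arcs that avoid $1$. On these arcs, $\sigma^{-1}\to-1$ and $(\sigma^{-1})'\to0$ uniformly as $\rho\to1$. So we can fix $\rho$ close to $1$ such that:

* $G^{-1}(I)$ consists of $d_2$ disjoint subarcs of $I$, each mapped bijectively onto $I$ with $|G'|\ge2$;
* the fixed point $1$ has multiplier $\mu=d_2(1-\rho)/(1+\rho)\in(0,1/4)$.

Put $J=\bigcap_mG^{-m}(I)$. The set $G^{-m}(I)$ consists of $d_2^m$ disjoint arcs of length at most $2^{-m}\pi$. By the contraction principle, each contains exactly one fixed point of $G^m$, and this point lies in $J$. For $m\ge k$, each arc of level $k$ contains $d_2^{m-k}$ arcs of level $m$.

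Now set $g_0(x)=\omega G(x/\omega)$ with $|\omega|=1$, and replace $I,J$ by $\omega I,\omega J$. Choose $\omega$ so that one fixed point $\xi\in J$ of $g_0$ has a dense $f_0$-orbit in $\mathbb S$. It suffices that the base-$d$ expansion of $\arg(\xi)/2\pi$ contain every finite word.

The pair $(f_0,g_0)$ corresponds to a parameter $t_0\in T(\mathbb C)$. It has three properties.

**(i)** Each nonempty open subset of $\mathbb S$ contains $\gg d_1^n$ fixed points of $f_0^n$ for large $n$. Each nonempty relatively open subset of $J$ contains $\gg d_2^m$ fixed points of $g_0^m$ for large $m$.

The first statement is a count of roots of unity. The second follows from the description of the arcs above.

**(ii)** Put $\lambda=g_0'(\xi)$, so that $|\lambda|\ge2$. There are points $\xi_m\in J$ with $g_0(\xi_{m+1})=\xi_m$ and $|\xi_m-\xi|\asymp|\lambda|^{-m}$.

Indeed, start from $\xi_0\in J\setminus\{\xi\}$ and iterate the inverse branch $I\to I$ that fixes $\xi$. Then $(\xi_m-\xi)/(\xi_{m+1}-\xi)=\lambda+O(2^{-m})$.

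**(iii)** There is $w_0\in\mathbb S$ such that, for all $(t,x)$ in a neighbourhood of $(t_0,w_0)$, the $g_t$-orbit of $x$ stays in $\mathbb C$ and
$$0<|g_t^m(x)-g_t^{m-1}(x)|\le2^{1-m}\qquad(m\ge1).$$

Indeed, take a closed disc $\Delta$ centred at $\omega$, of diameter less than $1$, on which $|g_0'-\mu|<\mu$. For $t$ near $t_0$, we still have $|g_t'-\mu|<\mu$ on $\Delta$. So $g_t$ is injective and $\frac12$-Lipschitz on $\Delta$, and it maps $\Delta$ into itself. Take $w_0\in\mathbb S\setminus\{\omega\}$ in the interior of $\Delta$. Then $g_t(x)\neq x$ for $(t,x)$ near $(t_0,w_0)$, and (iii) follows.

### 4.2. The circle and the Cantor set move independently

A dot denotes the derivative at $t_0$ in a direction $\tau\in\mathbb C^s$. The next lemma is the classical stability of expanding sets.

**Lemma 4.** *Let $(\varphi_t,K)$ be $(f_t,\mathbb S)$ or $(g_t,J)$, and put $\varphi=\varphi_{t_0}$. Near $t_0$ there is a holomorphic map $t\mapsto\gamma_t\in C(K,\mathbb C)$ such that*
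$$\gamma_{t_0}=\mathrm{id},\qquad\gamma_t\circ\varphi=\varphi_t\circ\gamma_t .$$
*Each $\gamma_t$ is injective, and $|\varphi_t'|>1$ on its image. The derivative $\dot\gamma$ is the unique continuous solution $v$ of*
$$v\circ\varphi-\varphi'\,v=\dot\varphi\quad\text{on }K. \tag{5}$$

*Proof.* Apply the implicit function theorem to $(t,\gamma)\mapsto\gamma\circ\varphi-\varphi_t\circ\gamma$ at $(t_0,\mathrm{id})$. The derivative in $\gamma$ is $v\mapsto v\circ\varphi-\varphi'v$. It is invertible by a geometric series, because $\min_K|\varphi'|>1$. This gives everything except injectivity.

If $\gamma_t(x)=\gamma_t(x')$, the $\varphi$-orbits of $x$ and $x'$ stay within distance $2\sup|\gamma_t-\mathrm{id}|$ of each other. Since $\varphi$ uniformly expands small distances on $K$, this forces $x=x'$ when $t$ is near $t_0$. ∎

Write $\alpha_t$ for the resulting motion of $\mathbb S$, and $\beta_t$ for the motion of $J$.

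**Lemma 5.** *If $\dot\alpha=\dot\beta$ on $J$, then $\tau=0$.*

*Proof.* Put $v=\dot\alpha$. We compute the difference quotient
$$q(x)=\frac{v(x)-v(\xi)}{x-\xi}$$
in two ways.

*Using $f_0$.* We have $\dot f(x)=x^d\phi(x)$, where $\phi(x)=\sum_{k=1}^{d-1}(\dot a_kx^{-k}-\dot b_kx^k)$. The solution of (5) is
$$v=\sum_{n\ge0}v_n,\qquad v_n(x)=-d^{-n-1}x\,\phi(x^{d^n}).$$
Put $\psi(x)=-x\phi'(x)/d$ and $S_L(x)=\sum_{n=0}^{L-1}\psi(x^{d^n})$. On $\mathbb S$ we have
$$v_n=O(d^{-n}),\qquad v_n'(x)=\psi(x^{d^n})+O(d^{-n}),\qquad v_n''=O(d^n).$$
Use Taylor's formula along $\mathbb S$ for the terms with $n<L$, and the first estimate for those with $n\ge L$. This gives
$$q(x)=S_L(\xi)+O(1)\qquad\text{for }x\in\mathbb S\text{ with }|x-\xi|\asymp d^{-L}. \tag{6}$$
In particular, $q(\xi_m)=O(m)$.

*Using $g_0$.* By hypothesis, $v$ also satisfies (5) for $g_0$ on $J$. The function $\chi(x)=g_0'(x)v(\xi)+\dot g(x)$ is holomorphic near $\xi$, and (5) gives
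$$v(g_0(x))-v(\xi)=g_0'(x)\big(v(x)-v(\xi)\big)+\chi(x)-\chi(\xi)\qquad(x\in J).$$
Take $x=\xi_{m+1}$ and divide by $g_0(x)-\xi$. We obtain
$$q(\xi_m)=\big(1+O(2^{-m})\big)\,q(\xi_{m+1})+\chi'(\xi)/\lambda+O(2^{-m}).$$
Since $q(\xi_m)=O(m)$, the errors are summable. Hence
$$q(\xi_m)=-m\,\chi'(\xi)/\lambda+O(1). \tag{7}$$

*Comparison.* Take $m=\lfloor L\log d/\log|\lambda|\rfloor$. By (6) and (7), there is a constant $b\in\mathbb C$ such that $S_L(\xi)=bL+O(1)$. It follows that
$$S_L(\xi^{d^j})=S_{L+j}(\xi)-S_j(\xi)=bL+O(1),$$
uniformly in $j$ and $L$. The points $\xi^{d^j}$ are dense in $\mathbb S$. So the functions $S_L-bL$ are uniformly bounded on $\mathbb S$.

The exponents $kd^n$, with $0<|k|<d$ and $n\ge0$, are distinct and nonzero. Parseval's identity therefore gives
$$\|S_L-bL\|_{L^2(\mathbb S)}^2\ge L\,\|\psi\|_{L^2(\mathbb S)}^2.$$
Thus $\psi=0$. So all the $\dot a_k$ and $\dot b_k$ vanish, and $v=0$.

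By (5), the rational function $\dot g$ now vanishes on the infinite set $J$, so $\dot g\equiv0$. Write $g_t=A_t/B_t$ as in §2. Since $A_{t_0}$ and $B_{t_0}$ are coprime and $\deg g_0=d_2$, the pair $(\dot A,\dot B)$ is a scalar multiple of $(A_{t_0},B_{t_0})$. As $B_t(0)=1$ for all $t$, the scalar is zero. Hence $\tau=0$. ∎

### 4.3. The count

Given a large integer $D$, let $n$ and $m$ be the largest integers with $3d_1^n\le D$ and $3d_2^m\le D$. Let $y_1,\dots,y_r$ be the following $2s+1$ functions of $z=(t,x_0,\dots,x_s)$:
$$f_t^n(x_i)-x_i\quad(0\le i\le s),\qquad g_t^m(x_i)-x_i\quad(1\le i\le s).$$
Also put
$$y_0=\frac1{g_t^m(x_0)-g_t^{m-1}(x_0)}.$$
By induction, $f_t^n(x)$ has degree at most $2d_1^n-1$ in $(t,x)$, and similarly for $g_t$. So all the $y_j$ lie in $\mathbb Q(z_1,\dots,z_r)$ and have degree at most $D$.

**Proposition 6.** *There is $c>0$ such that, for all large $D$, the functions $y_1,\dots,y_r$ have at least $cD^r$ simple zeros at which $y_0$ is regular and $|y_0|\ge2^{m-1}$.*

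*Proof.* By Lemma 5, we can choose $w_1,\dots,w_s\in J$ such that the $s$ linear forms $\tau\mapsto\dot\alpha(w_i)-\dot\beta(w_i)$ are independent. Consider the equations
$$\alpha_t(u_i)-\beta_t(u_i')=0\qquad(1\le i\le s) \tag{8}$$
in the unknown $t$, with parameters $u_i\in\mathbb S$ and $u_i'\in J$.

When $u_i=u_i'=w_i$, the point $t_0$ is a solution with invertible Jacobian. The equations and their $t$-derivatives are jointly continuous in $(t,u,u')$. So the implicit function theorem with parameters applies. For all $u_i,u_i'$ in small fixed neighbourhoods of $w_i$, it gives a solution $t$ near $t_0$ with invertible Jacobian.

Also let $u_0\in\mathbb S$ be near $w_0$, and put $x_i=\alpha_t(u_i)$ for $0\le i\le s$. Choose the neighbourhoods, independently of $D$, so small that (iii) applies to $(t,x_0)$.

Now require the $u_i$ to be fixed by $f_0^n$ and the $u_i'$ to be fixed by $g_0^m$. Since $d_1^n\asymp d_2^m\asymp D$, property (i) leaves $\gg D^{2s+1}=D^r$ choices. Each choice gives a common zero $(t,x_0,\dots,x_s)$ of $y_1,\dots,y_r$. These zeros are distinct, because $\alpha_t$ and $\beta_t$ are injective. By (iii), $y_0$ is regular at each of them and $|y_0|\ge2^{m-1}$.

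It remains to check that the zeros are simple. The periodic points $\alpha_t(u_i)$ and $\beta_t(u_i')$ are repelling, so their multipliers differ from $1$. Near each zero, $y_1,\dots,y_r$ therefore agree, up to nonvanishing holomorphic factors, with
$$x_i-\alpha_t(u_i)\quad(0\le i\le s),\qquad x_i-\beta_t(u_i')\quad(1\le i\le s).$$
The Jacobian determinant of this system is, up to sign, that of (8). It is therefore nonzero. ∎

## 5. Proof of Theorem 2

Suppose that $\Sigma$ is Zariski dense. Iterates of preperiodic points are preperiodic, so (1) and (2) give
$$\sum_{j=0}^rh(y_j(z))\le C_1\,(h(t)+1) \tag{9}$$
for all $z\in\Sigma$ outside a proper Zariski closed set depending on $D$. The key point is that the constant $C_1\ge1$ does not depend on $D$.

First, fix an integer $M\ge2sC_1+1$. Fix one value of $D$ large enough that Proposition 6 holds and $M<cD/r$. Sum the inequality of Proposition 3(a) over the $s$ coordinates of $t$, and use (9). On the intersection $\Sigma'$ of $\Sigma$ with a dense Zariski open set, we get
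$$2sC_1\,h(t)\le sC_1\,(h(t)+1)+O(1).$$
So $h(t)$ is bounded on $\Sigma'$, which is still Zariski dense. Let $B$ be a bound for $C_1(h(t)+1)$ on $\Sigma'$.

Now keep $\Sigma'$ and $B$ fixed, and let $D\to\infty$. By (9), the hypothesis of Proposition 3(b) holds with this same $B$ for every large $D$. Combining it with Proposition 6 gives
$$(m-1)\log2\le C\,(B+1),$$
with $C$ independent of $D$. This is impossible, because $m\to\infty$. Theorem 2 follows, and with it Theorem 1. ∎
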